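\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Hall- and electron-MHD with component-wise resistivity]{The sharp threshold of component-wise resistivity for local solvability of the Hall- and electron-magnetohydrodynamics systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35; 35R25; 76W05}
\keywords{Anisotropic resistivity; Electron magnetohydrodynamics; Hall-magnetohydrodynamics; Local well-posedness; Non-existence.}

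\begin{abstract}
We consider the periodic Hall- and electron-magnetohydrodynamics systems with magnetic diffusion of order $\alpha$ from the vertical current and of order $\beta$ from the horizontal current. The $2\frac12$-dimensional electron system is known to be locally well-posed if $\alpha+\beta>2$ or if one of the two orders equals $2$. Whether these conditions are necessary has been open. We determine all $(\alpha,\beta)\in[0,2]^2$ for which every initial datum in $H^m$, $m\geq4$, has a local solution in $H^m$. In $2\frac12$ dimensions the known conditions are exactly the right ones. For every other pair, including the whole open segment $\alpha+\beta=2$, there are data with no such solution on any time interval. In three dimensions every datum has a solution if and only if $\beta+\min\{\alpha,\beta\}>2$ or $\beta=2$. In particular, Ohmic resistivity on two components of the current suffices for large data, while resistivity on one component does not suffice even for small data.
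\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}

Below the ion inertial length, the magnetic field of a plasma is carried by the electrons rather than by the bulk flow. The Hall term \cite{L60} accounts for this in magnetohydrodynamics (MHD), and neglecting the ion motion altogether gives electron-MHD. Both models are used to describe reconnection near hyperbolic zeros of the magnetic field, called X-points. Moreover, a magnetized plasma resists currents along and across a strong guide field differently \cite{B65}. It is therefore natural to damp the components of the current with different strengths.

The Hall term is quasilinear and of second order, and some resistivity is needed even to solve the equations for a short time. We determine exactly how much is needed on each component.

\subsection{Previous works}

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ that is independent of the parameters being varied. We work on $\T^d=(\R/2\pi\mathbb{Z})^d$, $d\in\{2,3\}$. All vector fields take values in $\R^3$, so that $d=2$ is the $2\frac12$-dimensional ($2\frac12$-D) case, in which $\partial_3=0$. We set $\Lambda\triangleq(-\Delta)^{1/2}$, and every power of $\Lambda$ is understood to annihilate constants.

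Let $u$, $b$, $\pi$ and $j\triangleq\nabla\times b$ be the velocity, magnetic field, pressure and current density. With a viscosity $\nu\geq0$, the Hall-MHD system is
\begin{subequations}\label{hall}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u+(b\cdot\nabla)b,&&\nabla\cdot u=0,\\
&\partial_tb+\cL b=\nabla\times((u-j)\times b),&&\nabla\cdot b=0,
\end{align}
\end{subequations}
and the electron-MHD system is
\begin{equation}\label{emhd}
\partial_tb+\cL b=-\nabla\times(j\times b),\qquad\nabla\cdot b=0.
\end{equation}
All statements and proofs below apply to both systems; for \eqref{emhd} one sets $u\equiv0$ throughout. With $j_h\triangleq(j_1,j_2,0)$ and $j_v\triangleq(0,0,j_3)$, the magnetic diffusion is
\begin{equation}\label{L}
\cL b\triangleq\nabla\times\big(\eta_h\Lambda^{\beta-2}j_h+\eta_v\Lambda^{\alpha-2}j_v\big),\qquad\alpha,\beta\in[0,2].
\end{equation}
Here $\eta_h,\eta_v\geq0$, and we assume that $\eta_v>0$ if $\alpha>0$ and that $\eta_h>0$ if $\beta>0$. Thus order zero includes the case of no resistivity on that component. The choice $\alpha=\beta$, $\eta_h=\eta_v=\eta$ gives $\cL=\eta\Lambda^\alpha$. For $d=2$ we have
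\begin{equation}\label{split}
j=(\partial_2b_3,\,-\partial_1b_3,\,\partial_1b_2-\partial_2b_1),\qquad
\cL b=(\eta_v\Lambda^\alpha b_1,\,\eta_v\Lambda^\alpha b_2,\,\eta_h\Lambda^\beta b_3),
\end{equation}
which is the split dissipation of \cite{P26,HPY26}.

For $\cL=-\Delta$, global weak solutions were constructed in \cite{ADFL11} and local smooth solutions in \cite{CDL14}. Chae, Wan and Wu \cite{CWW15} proved local well-posedness for $\cL=\Lambda^\alpha$, $\alpha>1$. In the other direction, Chae and Weng \cite{CW16} showed that the non-resistive system cannot be globally well-posed. Jeong and Oh \cite{JO22} proved ill-posedness in high Sobolev spaces without resistivity and for $\cL=\Lambda^\alpha$, $\alpha<1$. They identified the mechanism of degenerate dispersion, by which wave packets gain frequency at a rate proportional to their frequency; see also \cite{JO24b} for the whole space and \cite{JO24a} for well-posedness near a uniform field. Local well-posedness for large data in the borderline case $\cL=\Lambda$ is listed as open in \cite{YZ26,Z26}, where the known small data result is also described.

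Concerning diffusion that depends on the component, Rahman and Yamazaki \cite{RY22} found that the part of the Hall term which is cubic in $b_3$ drops out of the $H^1$-estimate. They deduced global regularity with extra diffusion on $b_1$ and $b_2$ only. For \eqref{emhd} with $d=2$, Dai and Babaei \cite{DB25} proved local well-posedness for $(\alpha,\beta)=(2,0)$ and $(0,2)$. Peng \cite{P26} proved it for
\begin{equation}\label{peng}
0<\alpha,\beta<2,\qquad\alpha+\beta>2.
\end{equation}
Hu, Peng and Yang \cite{HPY26} then asked whether the line $\alpha+\beta=2$, which comes from the energy estimate, also governs the growth of small scales. Their computations suggest that the onset of current sheets depends mainly on $\alpha$. To our knowledge, it was not known whether \eqref{peng} is necessary for local solvability, and no obstruction at high regularity was known when $\max\{\alpha,\beta\}\geq1$.

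\begin{remark}\label{rem:over}
If $\gamma\triangleq\max\{\alpha,\beta\}>1$, then at frequency $k$ one component is damped at the rate $k^\gamma$. This exceeds the rate $k$ at which the wave packets of \cite{JO22} degenerate, so any instability must be carried by overdamped modes. The one that we find has the slower rate $k^{2-\gamma}$. It is unbounded in $k$ for every $\gamma<2$, which explains why the end points $(2,0)$ and $(0,2)$ are exceptional.
\end{remark}

\section{Statement of main results}

Throughout, $m\geq4$ is an integer. An \emph{$H^m$-solution} on $[0,T]$ is a distributional solution with $u,b\in L^\infty(0,T;H^m(\T^d))$. Its time derivative lies in $L^\infty(0,T;H^{m-2})$, so it is continuous in time with values in $C^2(\T^d)$. We call a divergence-free datum in $H^m$ \emph{solvable} if it is the initial value of an $H^m$-solution on $[0,T]$ for some $T>0$.

Our first result is a non-existence theorem at an X-point that is held in place by symmetry. Let $\cX^m$ be the Hilbert space of divergence-free $f\in H^m(\T^2;\R^3)$ such that
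\begin{equation}\label{sym}
\begin{gathered}
f_1\text{ is odd in }x_1\text{ and even in }x_2,\qquad f_2\text{ is even in }x_1\text{ and odd in }x_2,\\
f_3\text{ is odd in both variables}.
\end{gathered}
\end{equation}
An example is $M(\sin x_1\cos x_2,-\cos x_1\sin x_2,0)$, $M\in\R$.

\begin{theorem}\label{thm1}
Suppose that $d=2$, $\alpha+\beta\leq2$ and $\max\{\alpha,\beta\}<2$. Set $\rho\triangleq\sqrt{\eta_h\eta_v}$ if $\alpha+\beta=2$ and $\rho\triangleq0$ otherwise, and define the non-empty open set
\begin{equation}\label{U}
\mathcal{U}\triangleq\{b_0\in\cX^m:(m-3)\lvert\partial_1b_{0,1}(0)\rvert>\rho\}.
\end{equation}
Then for each $u_0\in\cX^m$, the set of $b_0\in\mathcal{U}$ for which $(u_0,b_0)$ is solvable is meager in $\cX^m$. In particular, the $b_0$ for which it is not solvable are dense in $\mathcal{U}$.
\end{theorem}

The idea is to perturb a solution at a large frequency $k$, magnify the X-point, and take a Laplace transform in time. As $k\to\infty$ we obtain a system of ordinary differential equations along hyperbolas in frequency space. Under the hypotheses of Theorem \ref{thm1}, the response of this system to a positive source decays too slowly to belong to $H^m$. As in \cite{JO22}, we argue by contradiction and control the perturbation by its $L^2$-energy. Rescaling to a model operator is a classical way of finding necessary conditions for well-posedness \cite{IP74}.

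Combining Theorem \ref{thm1} with an energy estimate settles the $2\frac12$-D case.

\begin{theorem}\label{thm2}
Suppose that $d=2$ and $\alpha,\beta\in[0,2]$.
\begin{enumerate}
\item If $\alpha+\beta>2$ or $\max\{\alpha,\beta\}=2$, then every divergence-free datum in $H^m$ is solvable.
\item If $\alpha+\beta=2$ and $\max\{\alpha,\beta\}<2$, then all sufficiently small divergence-free data in $H^m$ are solvable, but some large ones are not.
\item If $\alpha+\beta<2$, then there are divergence-free data of arbitrarily small $H^m$-norm that are not solvable.
\end{enumerate}
\end{theorem}

In three dimensions the two exponents no longer play the same role.

\begin{theorem}\label{thm3}
Suppose that $d=3$ and $\alpha,\beta\in[0,2]$, and set $\Gamma\triangleq\beta+\min\{\alpha,\beta\}$.
\begin{enumerate}
\item If $\Gamma>2$ or $\beta=2$, then every divergence-free datum in $H^m$ is solvable.
\item If $\Gamma=2$ and $\beta<2$, then all sufficiently small divergence-free data in $H^m$ are solvable, but some large ones are not.
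\item If $\Gamma<2$, then there are divergence-free data of arbitrarily small $H^m$-norm that are not solvable.
\end{enumerate}
\end{theorem}

For example, every datum is solvable for the constant resistivity tensor $\mathrm{diag}(\eta,\eta,0)$, $\eta>0$. For $\mathrm{diag}(0,0,\eta)$ even small data may fail to be solvable. Thus exactly one of the two cases of \cite{DB25} extends to three dimensions.

\begin{remark}
For all $\alpha$ and $\beta$, $H^m$-solutions are unique, and solutions that are bounded in $H^m$ depend on their data in a Lipschitz manner in $L^2$ (Proposition \ref{prop:stab}). For \eqref{emhd}, Theorem \ref{thm2} (1) is essentially contained in \cite{DB25,P26}, and \cite{P26} requires less regularity. We include a proof because it also covers \eqref{hall} and leads to Theorem \ref{thm3} (1). We leave the following questions open.
\begin{enumerate}
\item Our non-solvable data are symmetric and depend on two variables. Is a generic datum without symmetry non-solvable?
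\item Our non-solvable data are only shown to lie in $H^m$. Can they be taken in $C^\infty$ for every pair $(\alpha,\beta)$ in Theorem \ref{thm1}?
\item Can solutions blow up in finite time in the range \eqref{peng}?
\end{enumerate}
\end{remark}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:non}

We begin with a standard estimate, which is proved in the Appendix.

\begin{proposition}\label{prop:stab}
Let $d\in\{2,3\}$, and let $(u,b)$ and $(\bar u,\bar b)$ be $H^m$-solutions on $[0,T]$ with $\norm{(\bar u,\bar b)}_{L^\infty_TH^m}\leq N$. Then $w\triangleq u-\bar u$ and $W\triangleq b-\bar b$ satisfy
\begin{equation}\label{stab}
\sup_{t\in[0,T]}\norm{(w,W)(t)}_{L^2}^2+\int_0^T\!\!\int_{\T^d}\cL W\cdot W\,dxdt\leq C(N,T)\norm{(w,W)(0)}_{L^2}^2.
\end{equation}
\end{proposition}

Condition \eqref{sym} expresses invariance under the rotations by the angle $\pi$ about the coordinate axes. These commute with the curl and with $\cL$. By uniqueness, a solution with data in $\cX^m$ therefore satisfies \eqref{sym} at all times, and so does its current.

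For $N\in\mathbb{N}$, let $\mathcal{K}_N$ be the set of $b_0\in\cX^m$ such that $(u_0,b_0)$ has an $H^m$-solution on $[0,1/N]$ with $L^\infty_tH^m$-norm at most $N$. This set is closed. Indeed, if data in $\mathcal{K}_N$ converge, then their solutions converge in $C_tH^{m-1}$ by \eqref{stab} and interpolation, and the limit is a solution with the same bound. The union of the $\mathcal{K}_N$ is the set of solvable data. By Baire's theorem it suffices to show that $\mathcal{K}_N\cap\mathcal{U}$ has empty interior.

Suppose, to the contrary, that $\bar b_0$ is an interior point. Let $(\bar u,\bar b)$ be the solution on $[0,T]$, $T\triangleq1/N$, with datum $(u_0,\bar b_0)$, and set
\begin{equation}\label{M}
M\triangleq\partial_1\bar b_{0,1}(0),\qquad\text{so that}\qquad(m-3)\lvert M\rvert>\rho.
\end{equation}
From now on $k$ is a large integer, and all constants are independent of $k$ and $t$.

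\subsubsection*{Step 1: the scales}
Let $\ell_1(\xi)$ be the symbol by which $\cL$ acts on $b_1$ and $b_2$, and $\ell_3(\xi)$ the symbol by which it acts on $b_3$. By \eqref{split}, $\ell_l=\eta_l\lvert\xi\rvert^{\gamma_l}$ with $(\gamma_1,\gamma_3,\eta_1,\eta_3)\triangleq(\alpha,\beta,\eta_v,\eta_h)$. For $l\in\{1,3\}$ we define
\begin{equation*}
\gamma\triangleq\max\{1,\gamma_1,\gamma_3\}\in[1,2),\qquad\lambda\triangleq k^{2-\gamma},\qquad
r_l\triangleq\begin{cases}k^{\gamma_l}&\text{if }\gamma_l>1,\\ \lambda&\text{if }\gamma_l\leq1,\end{cases}
\end{equation*}
and we put $r_2\triangleq r_1$. Because $\gamma_1+\gamma_3\leq2$, at most one exponent exceeds $1$, and $\gamma_l\leq1$ implies $\gamma_l\leq2-\gamma$. Hence
\begin{equation}\label{scales}
\lambda\to\infty,\qquad\lambda\leq r_l\leq k^\gamma,\qquad r_1r_3=k^2.
\end{equation}
We fix $s\in\{1,3\}$ with $\gamma_s\leq1$, so that $r_s=\lambda$. This is the component that we will perturb.

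Only two properties of the symbols will be used below. The first is
\begin{equation}\label{H1}
\ell_l(\xi)\gtrsim\lvert\xi\rvert^{\gamma_l}\qquad\text{if }\gamma_l>1.
\end{equation}
The second is that, locally uniformly on $\Hp\triangleq\R\times(0,\infty)$,
\begin{equation}\label{H2}
\frac{\lambda+\ell_l(k^{1/3}\xi_1,k\xi_2)}{r_l}\to\mu_l(\xi_2)\triangleq
\begin{cases}
\eta_l\xi_2^{\gamma_l}&\text{if }\gamma_l>1,\\
1+\eta_l\xi_2^{\gamma_l}&\text{if }\gamma_l=2-\gamma,\\
1&\text{if }\gamma_l<2-\gamma.
\end{cases}
\end{equation}
The functions $\mu_l$ are smooth, positive and non-decreasing, and
\begin{equation}\label{rho}
\lim_{\xi_2\to\infty}\xi_2^{-2}\mu_1(\xi_2)\mu_3(\xi_2)=\rho^2.
\end{equation}

\subsubsection*{Step 2: the perturbation}
We fix $g\in C_c^\infty((0,\infty)^2)$ with $g\geq0$ and $g\not\equiv0$, and extend it to be odd in each variable. For $n\in\mathbb{Z}^2$ and $\delta>0$ we set
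\begin{equation*}
\xi^n\triangleq(k^{-1/3}n_1,k^{-1}n_2),\qquad\varepsilon\triangleq\delta k^{-m},\qquad
\phi(x)\triangleq\varepsilon k^{-2/3}\sum_{n\in\mathbb{Z}^2}g(\xi^n)e^{\ii n\cdot x}.
\end{equation*}
The function $\phi$ is real and odd in each variable. Therefore
\begin{equation}\label{data}
W_0\triangleq\begin{cases}k^{-1}(\partial_2\phi,-\partial_1\phi,0)&\text{if }s=1,\\(0,0,\phi)&\text{if }s=3\end{cases}
\end{equation}
belongs to $\cX^m$, with $\norm{W_0}_{L^2}\lesssim\varepsilon$ and $\norm{W_0}_{H^m}\lesssim\delta$. We fix $\delta$ so small that $\bar b_0+W_0\in\mathcal{K}_N$ for all $k$. Let $(\bar u+w,\bar b+W)$ be the solution with datum $(u_0,\bar b_0+W_0)$. By \eqref{stab} and the definition of $\mathcal{K}_N$,
\begin{equation}\label{bounds}
\norm{(w,W)(t)}_{L^2}+k^{-m}\norm{W(t)}_{H^m}\lesssim\varepsilon,\qquad\int_0^T\!\!\int_{\T^2}\cL W\cdot W\,dxdt\lesssim\varepsilon^2.
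\end{equation}

We introduce a time average and a seminorm:
\begin{equation*}
\Av F\triangleq\lambda\int_0^Te^{-\lambda t}F(t)\,dt,\qquad[f]_k\triangleq\norm{\min\{1,\Lambda/k\}f}_{L^2}.
\end{equation*}
Then
\begin{equation}\label{fast}
\Av[W_l]_k^2\lesssim\varepsilon^2\lambda/r_l,\qquad l\in\{1,2,3\}.
\end{equation}
If $r_l=\lambda$, this follows from the first bound in \eqref{bounds}. Otherwise $r_l=k^\gamma$, and it follows from $[f]_k^2\leq k^{-\gamma}\norm{\Lambda^{\gamma/2}f}_{L^2}^2$, \eqref{H1} and the second bound in \eqref{bounds}.

We now subtract the two induction equations. We use $\nabla\times(f\times f')=(f'\cdot\nabla)f-(f\cdot\nabla)f'$ for divergence-free fields, together with $(\nabla\times W)\cdot\nabla\bar b_3=-\bar j\cdot\nabla W_3$. This gives
\begin{subequations}\label{diff}
\begin{align}
\partial_tW_1+(\cL W)_1&=-\partial_2(\bar b\cdot\nabla W_3)+R_1,\\
\partial_tW_3+(\cL W)_3&=\bar b\cdot\nabla(\partial_2W_1-\partial_1W_2)+R_3,
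\end{align}
\end{subequations}
where, with $\bar v\triangleq\bar u-\bar j$,
\begin{align}
R\triangleq{}&(\bar b\cdot\nabla)w-(w\cdot\nabla)\bar b+(W\cdot\nabla)\bar v-(\bar v\cdot\nabla)W-(\bar j\cdot\nabla W_3)e_3\nonumber\\
&+\nabla\times\big(w\times W-\nabla\cdot(W\otimes W)\big).\label{R}
\end{align}

\subsubsection*{Step 3: the limit system}
We regard periodic functions as functions on $\R^2$ and write $\langle f,f'\rangle\triangleq\int_{\R^2}f\overline{f'}\,dx$. For a Schwartz function $\psi$ we set
\begin{equation*}
\psi_k(x)\triangleq k^{2/3}\psi(k^{1/3}x_1,kx_2),\qquad\hat\psi(\xi)\triangleq\int_{\R^2}\psi(x)e^{-\ii x\cdot\xi}dx.
\end{equation*}
For $f=\sum_n\hat f(n)e^{\ii n\cdot x}$ we then have
\begin{equation}\label{pair}
\langle f,\psi_k\rangle=k^{-2/3}\sum_{n\in\mathbb{Z}^2}\hat f(n)\overline{\hat\psi(\xi^n)}.
\end{equation}
Let $\cS_0$ be the space of $\psi$ with $\hat\psi\in C_c^\infty(\Hp)$. It is preserved by derivatives, by multiplication by $x_1$ and $x_2$, and by $\partial_2^{-1}$. The following bounds are proved in the Appendix.

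\begin{proposition}\label{prop:test}
Let $\psi\in\cS_0$ and $f\in L^2(\T^2)$, and let $h$ be a Lipschitz function on $\R^2$. With constants depending only on $\psi$,
\begin{gather}
\int_{\R^2}\lvert f\psi_k\rvert\,dx\lesssim\min\{\norm{f}_{L^2},\,k^{2/3}\norm{f}_{L^1}\},\label{test1}\\
\lvert\langle f,h\psi_k\rangle\rvert\lesssim\big(\lvert h(0)\rvert+k^{-1/3}\norm{\nabla h}_{L^\infty}\big)[f]_k+k^{-1}\norm{\nabla h}_{L^\infty}\norm{f}_{L^2}.\label{test2}
\end{gather}
\end{proposition}

Let $g_s\triangleq g$, and let the other one of $g_1,g_3$ be zero. Set $Z\triangleq\xi_2\partial_{\xi_2}-\xi_1\partial_{\xi_1}$.

\begin{proposition}\label{prop:limit}
There exist $G_1,G_3\in L^2_{\mathrm{loc}}(\Hp)$ such that
\begin{equation}\label{decay}
(1+\xi_2^{m-1})G_s\in L^2(\Hp)
\end{equation}
and, in the sense of distributions on $\Hp$,
\begin{equation}\label{model}
\xi_2^{-2}\mu_1G_1+MZG_3=g_1,\qquad\mu_3G_3+MZG_1=g_3.
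\end{equation}
\end{proposition}

\begin{proof}
For $l\in\{1,3\}$ and $\psi\in\cS_0$ we define
\begin{equation*}
p_l^k(\psi)\triangleq\varepsilon^{-1}\sqrt{r_l/\lambda}\;\Av\langle W_l,\psi_k\rangle.
\end{equation*}
By \eqref{pair}, \eqref{fast} and the Cauchy--Schwarz inequality,
\begin{equation}\label{riemann}
\lvert p_l^k(\psi)\rvert^2\lesssim k^{-4/3}\sum_{n_2>0}\max\{1,(\xi_2^n)^{-2}\}\lvert\hat\psi(\xi^n)\rvert^2,
\end{equation}
with a constant independent of $\psi$. For $l=s$ we may use \eqref{bounds} instead, which replaces the weight in \eqref{riemann} by $(1+(\xi_2^n)^m)^{-2}$. Hence the $p_l^k$, acting on $\overline{\hat\psi}$, are measures on $\Hp$ that are locally bounded uniformly in $k$. We pass to a subsequence along which they converge weakly. The right-hand side of \eqref{riemann} is a Riemann sum, so the limits have the form
\begin{equation}\label{P}
p_l^k(\psi)\to\int_{\Hp}P_l\,\overline{\hat\psi}\,d\xi,\qquad P_l\in L^2_{\mathrm{loc}}(\Hp),\qquad(1+\xi_2^m)P_s\in L^2(\Hp).
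\end{equation}

Fix $\varphi\in\cS_0$. We pair the equation for $W_l$ in \eqref{diff} with $\varphi_k$, apply $\Av$, and divide by $\varepsilon\sqrt{\lambda r_l}$. Since $\sqrt{\lambda r_l}\geq\lambda\to\infty$, every term that is $O(\varepsilon)$ before the division tends to zero.

\emph{The left-hand sides.} Integration by parts in time gives
\begin{align*}
\Av\langle\partial_tW_l+(\cL W)_l,\varphi_k\rangle={}&\Av\langle\lambda W_l+(\cL W)_l,\varphi_k\rangle\\
&-\lambda\langle W_{0,l},\varphi_k\rangle+\lambda e^{-\lambda T}\langle W_l(T),\varphi_k\rangle.
\end{align*}
The last term is $O(\varepsilon)$. By \eqref{H2}, \eqref{data}, \eqref{pair} and \eqref{P}, the normalized left-hand sides converge to
\begin{equation}\label{lhs}
\int_{\Hp}(\mu_1P_1-\ii\xi_2g_1)\overline{\hat\varphi}\,d\xi\qquad\text{and}\qquad\int_{\Hp}(\mu_3P_3-g_3)\overline{\hat\varphi}\,d\xi,
\end{equation}
respectively.

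\emph{The remainder.} Each $f\in\{\bar b,\bar v,\bar j\}$ is divergence-free, bounded in $C^1$, and satisfies \eqref{sym}. Hence $\lvert f_1\rvert\lesssim\lvert x_1\rvert$ and $\lvert f_2\rvert\lesssim\lvert x_2\rvert$, so that
\begin{equation*}
\lvert f\cdot\nabla\varphi_k\rvert\lesssim\lvert(x_1\partial_1\varphi)_k\rvert+\lvert(x_2\partial_2\varphi)_k\rvert.
\end{equation*}
In \eqref{R} we integrate by parts to remove all derivatives from $w$ and $W$. By \eqref{test1} and \eqref{bounds}, the first line contributes $O(\varepsilon)$ and the second $O(k^{8/3}\varepsilon^2)$. As $m\geq4$, we obtain $\langle R_l,\varphi_k\rangle=O(\varepsilon)$.

\emph{The principal terms.} By \eqref{sym} we can write $\bar b_1=x_1(M+h_1)$ and $\bar b_2=-x_2(M+h_2)$, where
\begin{equation*}
h_1\triangleq\int_0^1\partial_1\bar b_1(t,\theta x_1,x_2)\,d\theta-M,\qquad h_2\triangleq-\int_0^1\partial_2\bar b_2(t,x_1,\theta x_2)\,d\theta-M.
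\end{equation*}
With $D\triangleq x_1\partial_1-x_2\partial_2$, it follows that for every $\psi\in\cS_0$
\begin{equation}\label{freeze}
\bar b\cdot\nabla\psi_k=M(D\psi)_k+h_1(x_1\partial_1\psi)_k-h_2(x_2\partial_2\psi)_k.
\end{equation}
Each $h\in\{h_1,h_2\}$ is Lipschitz in $x$ uniformly in $t$. Moreover, $h(t,0)=\partial_1\bar b_1(t,0)-M$ is bounded and tends to zero as $t\to0$, so that $\Av\lvert h(\cdot,0)\rvert^2\to0$. By \eqref{scales} we also have $k^{-1}=o(\sqrt{\lambda/r_l})$. Therefore \eqref{test2}, \eqref{fast} and the Cauchy--Schwarz inequality in time give, for $l\in\{1,2,3\}$,
\begin{equation}\label{err}
\Av\lvert\langle W_l,\psi_k\rangle\rvert=O\big(\varepsilon\sqrt{\lambda/r_l}\big),\qquad
\Av\lvert\langle W_l,h\psi_k\rangle\rvert=o\big(\varepsilon\sqrt{\lambda/r_l}\big).
\end{equation}

After integration by parts, the two principal terms of \eqref{diff} become
\begin{align*}
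\mathrm{I}&\triangleq-k\langle W_3,\bar b\cdot\nabla(\partial_2\varphi)_k\rangle,\\
\mathrm{II}&\triangleq\langle W_1,\partial_2(\bar b\cdot\nabla\varphi_k)\rangle-\langle W_2,\partial_1(\bar b\cdot\nabla\varphi_k)\rangle.
\end{align*}
We insert \eqref{freeze}. In $\mathrm{II}$, a derivative that falls on $h_1$ or $h_2$ produces a term of size $O(\varepsilon)$ by \eqref{test1}. On a rescaled profile, $\partial_2$ produces the factor $k$, whereas $\partial_1$ produces only $k^{1/3}$. Using \eqref{err} and $r_1r_3=k^2$, we find
\begin{equation}\label{main}
\frac{\Av\,\mathrm{I}}{\varepsilon\sqrt{\lambda r_1}}=-Mp_3^k(D\partial_2\varphi)+o(1),\qquad
\frac{\Av\,\mathrm{II}}{\varepsilon\sqrt{\lambda r_3}}=Mp_1^k(\partial_2D\varphi)+o(1).
\end{equation}
Now $\widehat{D\psi}=Z\hat\psi$, and $Z$ is skew-symmetric. Equating the limits of \eqref{main} with \eqref{lhs} gives
\begin{equation*}
\mu_1P_1-\ii\xi_2g_1=-\ii M\xi_2ZP_3,\qquad\mu_3P_3-g_3=\ii MZ(\xi_2P_1).
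\end{equation*}
Thus $G_1\triangleq-\ii\xi_2P_1$ and $G_3\triangleq P_3$ satisfy \eqref{model}, and \eqref{decay} follows from \eqref{P}.
\end{proof}

\subsubsection*{Step 4: the contradiction}
It remains to show that \eqref{decay} and \eqref{model} are incompatible.

\begin{proposition}\label{prop:ode}
Let $A$ and $B$ be smooth positive functions on $\R$ with $B'\geq-2B$ and $\limsup_{\sigma\to\infty}AB<(m-3)^2$. Let $f\in C_c^\infty(\R)$ satisfy $f\geq0$ and $f\not\equiv0$. Then the system
\begin{equation}\label{ode}
y'=-Bz,\qquad z'=-Ay+f
\end{equation}
has no real solution with $(1+e^{(m-1)\sigma})y\in L^2(\R)$.
\end{proposition}

\begin{proof}
Suppose that $(y,z)$ is such a solution. Choose $\tau\in(0,m-3)$ and $\sigma_1$ so that $f=0$ and $AB\leq\tau^2$ on $[\sigma_1,\infty)$.

We first show that $(y,z)$ vanishes on $[\sigma_1,\infty)$. If not, then it vanishes nowhere on this interval, and $(yz)'=-Ay^2-Bz^2<0$ there. If $yz\leq0$ at some point, then $(y^2)'=-2Byz>0$ at all later points, which is impossible for $y\in L^2$. Hence $yz>0$, and $\zeta\triangleq-y'/y=Bz/y$ is finite and positive on $[\sigma_1,\infty)$. It satisfies
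\begin{equation*}
\zeta'=\zeta^2+\frac{B'}{B}\zeta-AB\geq\zeta^2-2\zeta-\tau^2.
\end{equation*}
If $\zeta>2+\tau$ at some point, then $\zeta'\geq\zeta(\zeta-2-\tau)$ from there on, and $\zeta$ becomes infinite at a finite $\sigma$. Therefore $\zeta\leq2+\tau$, so that $\lvert y\rvert\gtrsim e^{-(2+\tau)\sigma}$. Because $2+\tau<m-1$, this contradicts $e^{(m-1)\sigma}y\in L^2$.

Consequently, for $\sigma\leq\sigma_1$ the functions $\tilde y\triangleq-y$ and $\tilde z\triangleq-z$ solve
\begin{equation*}
\tilde y(\sigma)=\int_\sigma^{\sigma_1}B\tilde z\,d\sigma',\qquad\tilde z(\sigma)=\int_\sigma^{\sigma_1}(A\tilde y+f)\,d\sigma'.
\end{equation*}
Picard iteration shows that $\tilde y,\tilde z\geq0$, and hence $\tilde z(\sigma)\geq\int_\sigma^{\sigma_1}f\,d\sigma'$. Thus $\tilde y$ is non-increasing and is positive for very negative $\sigma$. This contradicts $y\in L^2(\R)$.
\end{proof}

On $\Hp$ we use the coordinates $\xi=(\kappa e^{-\sigma},e^\sigma)$, in which $Z=\partial_\sigma$ and $d\xi=d\kappa d\sigma$. Choose $\chi\in C_c^\infty((0,\infty))$ with $\chi\geq0$ and $\chi(\xi_1\xi_2)=1$ on $\operatorname{supp}g\cap(0,\infty)^2$. Let $s'$ be the index in $\{1,3\}$ other than $s$, and define
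\begin{equation*}
y\triangleq\operatorname{Re}\int G_s\chi\,d\kappa,\qquad
z\triangleq\frac{M}{\lvert M\rvert}\operatorname{Re}\int G_{s'}\chi\,d\kappa,\qquad
f\triangleq\frac{1}{\lvert M\rvert}\int g\chi\,d\kappa.
\end{equation*}
By \eqref{model}, $(y,z)$ is a distributional, hence smooth, solution of \eqref{ode} with
\begin{equation*}
\lvert M\rvert\,(A,B)=\begin{cases}
(e^{-2\sigma}\mu_1(e^\sigma),\,\mu_3(e^\sigma))&\text{if }s=1,\\
(\mu_3(e^\sigma),\,e^{-2\sigma}\mu_1(e^\sigma))&\text{if }s=3.
\end{cases}
\end{equation*}
In both cases $B'\geq-2B$, because the $\mu_l$ are non-decreasing. By \eqref{rho} and \eqref{M}, $AB\to\rho^2/M^2<(m-3)^2$ as $\sigma\to\infty$. Finally, \eqref{decay} gives $(1+e^{(m-1)\sigma})y\in L^2(\R)$. This contradicts Proposition \ref{prop:ode} and proves Theorem \ref{thm1}.

\subsection{Proof of Theorem \ref{thm2}}\label{sec:ex}

The non-existence assertions follow from Theorem \ref{thm1} with $u_0=0$. If $\alpha+\beta<2$, then $\mathcal{U}$ is dense in $\cX^m$, so the data can be taken arbitrarily small.

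For existence we prove an a priori estimate. The computation up to \eqref{III} is valid for both $d=2$ and $d=3$. With $a$ denoting a multi-index, set
\begin{align*}
E&\triangleq\sum_{\lvert a\rvert\leq m}\big(\norm{\partial^au}_{L^2}^2+\norm{\partial^ab}_{L^2}^2\big),\\
\cD&\triangleq\sum_{\lvert a\rvert\leq m}\big(\eta_h\norm{\Lambda^{\frac\beta2-1}\partial^aj_h}_{L^2}^2+\eta_v\norm{\Lambda^{\frac\alpha2-1}\partial^aj_3}_{L^2}^2\big).
\end{align*}
Since $m\geq4$, we have $\norm{(u,b)}_{W^{2,\infty}}\lesssim E^{1/2}$. The usual commutator estimates for the MHD terms give
\begin{equation}\label{energy}
\frac12\frac{dE}{dt}+\cD\lesssim E^{3/2}+\sum_{\lvert a\rvert\leq m}\sum_{c\leq a}\lvert T_{a,c}\rvert,\qquad
T_{a,c}\triangleq\int_{\T^d}(\partial^{a-c}j\times\partial^cb)\cdot\partial^aj\,dx.
\end{equation}
Clearly $T_{a,0}=0$. For divergence-free fields $f$ and $F$, the identity $F\times(\nabla\times F)=\frac12\nabla\lvert F\rvert^2-(F\cdot\nabla)F$ implies
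\begin{equation}\label{id}
\int_{\T^d}(f\times F)\cdot(\nabla\times F)\,dx=\int_{\T^d}(F\cdot\nabla)f\cdot F\,dx.
\end{equation}
Taking $f=j$ and $F=\partial^ab$ gives $\lvert T_{a,a}\rvert\lesssim E^{3/2}$.

If $2\leq\lvert c\rvert<\lvert a\rvert$, we move the curl in $\partial^aj$ to the other factor. This produces products $\nabla^pb\,\nabla^qb$ with $p,q\geq2$ and $p+q\leq m+2$. By the Gagliardo--Nirenberg inequality, their $L^2$-norms are at most $C\norm{\nabla^2b}_{L^\infty}\norm{b}_{H^m}$. Hence $\lvert T_{a,c}\rvert\lesssim E^{3/2}$ in this case too.

There remain the terms with $\partial^c=\partial_i$. With $V\triangleq\partial^{a-c}j$ we have
\begin{equation*}
T_{a,c}=\int_{\T^d}\partial_ib\cdot(\partial_iV\times V)\,dx=\mathrm{III}+\mathrm{IV},
\end{equation*}
where
\begin{align*}
\mathrm{III}&\triangleq\int_{\T^d}\partial_ib_1(V_3\partial_iV_2-V_2\partial_iV_3)+\partial_ib_2(V_1\partial_iV_3-V_3\partial_iV_1)\,dx,\\
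\mathrm{IV}&\triangleq\int_{\T^d}\partial_ib_3(V_2\partial_iV_1-V_1\partial_iV_2)\,dx.
\end{align*}
No component of $V$ is paired with itself. Writing $V_h\triangleq(V_1,V_2)$, we have
\begin{equation}\label{V}
\norm{V}_{L^2}^2\lesssim E,\qquad\norm{V_h}_{H^{\beta/2}}^2+\norm{V_3}_{H^{\alpha/2}}^2\lesssim\cD+E.
\end{equation}
For $\theta\in[0,1]$, multiplication by a Lipschitz function is bounded on $H^{1-\theta}$, so that
\begin{equation}\label{bil}
\Big\lvert\int_{\T^d}F\,f'\,\partial_if\,dx\Big\rvert\lesssim\norm{F}_{W^{1,\infty}}\norm{f}_{H^\theta}\norm{f'}_{H^{1-\theta}}.
\end{equation}
Hence $\lvert\mathrm{III}\rvert\lesssim E^{1/2}\norm{V_h}_{H^\theta}\norm{V_3}_{H^{1-\theta}}$ for every $\theta\in[0,1]$.

Assume that $\alpha+\beta\geq2$. We take $\theta=1$ if $\beta=2$, $\theta=0$ if $\beta<\alpha=2$, and $\theta=\frac{\beta}{\alpha+\beta}$ otherwise. Interpolating between the bounds in \eqref{V} gives
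\begin{equation}\label{III}
\lvert\mathrm{III}\rvert\lesssim E^{\frac32-\vartheta}(\cD+E)^\vartheta,\qquad
\vartheta\triangleq\begin{cases}\frac12&\text{if }\max\{\alpha,\beta\}=2,\\ \frac{2}{\alpha+\beta}&\text{otherwise}.\end{cases}
\end{equation}

Now let $d=2$. Then $\mathrm{IV}$ is cubic in $b_3$, and it loses no derivative; this is a higher-order form of the cancellation in \cite{RY22}. Indeed, by \eqref{split}, $V_h=(\partial_2\psi,-\partial_1\psi)$ with $\psi\triangleq\partial^{a-c}b_3$. Therefore
\begin{equation}\label{IV}
\lvert\mathrm{IV}\rvert=\Big\lvert\int_{\T^2}\partial_ib_3\,V_h\cdot\nabla\partial_i\psi\,dx\Big\rvert
=\Big\lvert\int_{\T^2}\partial_i\psi\,V_h\cdot\nabla\partial_ib_3\,dx\Big\rvert\lesssim E^{3/2}.
\end{equation}
Combining \eqref{energy}, \eqref{III} and \eqref{IV}, we arrive at
\begin{equation}\label{final}
\frac12\frac{dE}{dt}+\cD\leq CE^{\frac32-\vartheta}(\cD+E)^\vartheta.
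\end{equation}
In case (1) of the theorem $\vartheta<1$, and Young's inequality gives
\begin{equation*}
\frac{dE}{dt}\lesssim E^{\frac32}+E^{\frac{3-2\vartheta}{2-2\vartheta}}.
\end{equation*}
This bounds $E$ on a time interval that depends only on $E(0)$. In case (2) $\vartheta=1$, and \eqref{final} gives $\frac{dE}{dt}\leq2CE^{3/2}$ for as long as $CE^{1/2}\leq1$. This bounds $E$ on a fixed time interval when $E(0)$ is small.

Truncation of Fourier series is self-adjoint and commutes with $\cL$ and with derivatives. The same estimates therefore hold uniformly for the Galerkin approximations. Their time derivatives are bounded in $H^{m-2}$, so a subsequence converges in $C_tH^{m-1}$ to an $H^m$-solution. This proves Theorem \ref{thm2}.

\subsection{Proof of Theorem \ref{thm3}}

In cases (1) and (2) we have $\beta\geq1$ and $\alpha+\beta\geq2$, so \eqref{III} applies. In place of \eqref{IV} we use \eqref{bil} with $\theta=\frac12$ and \eqref{V}:
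\begin{equation*}
\lvert\mathrm{IV}\rvert\lesssim E^{\frac12}\norm{V_h}_{H^{1/2}}^2\lesssim E^{\frac32-\frac1\beta}(\cD+E)^{\frac1\beta}.
\end{equation*}
Thus \eqref{final} holds with $\vartheta$ replaced by $\max\{\vartheta,1/\beta\}$. This exponent is less than $1$ in case (1) and at most $1$ in case (2). The existence assertions follow as in Section \ref{sec:ex}.

For non-existence, suppose that $\Gamma\leq2$ and $\beta<2$. By uniqueness, if a datum is independent of one coordinate, then so is any $H^m$-solution that starts from it. It therefore suffices to work with fields of two variables. If $\alpha\leq\beta$, then $\Gamma=\alpha+\beta$ and $\max\{\alpha,\beta\}<2$. In this case Theorem \ref{thm2} provides the required data, independent of $x_3$.

Let $\alpha>\beta$, so that $\Gamma=2\beta$ and $\beta\leq1$. We consider fields that are independent of $x_1$, and relabel coordinates and components cyclically so that $(x_2,x_3,x_1)$ becomes $(x_1,x_2,x_3)$. This is a rotation, so it preserves the form of the nonlinear terms. The fields now depend on $(x_1,x_2)$, and $\eta_v\Lambda^{\alpha-2}$ acts on the second component of the current. Hence $\cL$ acts on $(b_1,b_2)$ and on $b_3$ by the symbols
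\begin{equation*}
\ell_1(\xi)=\eta_h\lvert\xi\rvert^\beta,\qquad\ell_3(\xi)=\eta_h\xi_2^2\lvert\xi\rvert^{\beta-2}+\eta_v\xi_1^2\lvert\xi\rvert^{\alpha-2}.
\end{equation*}
This system preserves \eqref{sym}, and it obeys \eqref{stab} because it is a restriction of the three-dimensional one.

We set $\gamma_1=\gamma_3\triangleq\beta$ and $\eta_1=\eta_3\triangleq\eta_h$ in Section \ref{sec:non}. Then $\lambda=r_1=r_3=k$, and \eqref{H1} is vacuous. At the point $(k^{1/3}\xi_1,k\xi_2)$, the second term of $\ell_3$ is $O(k^{2/3})$ locally uniformly on $\Hp$, because $\alpha\leq2$. Therefore \eqref{H2} holds, and \eqref{rho} holds with $\rho=\eta_h$ if $\beta=1$ and $\rho=0$ if $\beta<1$. The proof of Theorem \ref{thm1} now applies without change and gives a dense set of non-solvable data in \eqref{U}. If $\Gamma<2$, then $\rho=0$, and these data can be taken arbitrarily small. This proves Theorem \ref{thm3}.

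\section{Appendix: Proof of Proposition \ref{prop:stab}}

The regularity of $H^m$-solutions allows us to take $L^2$-inner products of the equations for $(w,W)$ with $(w,W)$. The terms in which $u$ or $b$ transports $w$ or $W$ cancel. The other MHD terms are bounded by $C\norm{\nabla(\bar u,\bar b)}_{L^\infty}\norm{(w,W)}_{L^2}^2$. For the Hall term we write
\begin{equation*}
j\times b-\bar j\times\bar b=(\nabla\times W)\times b+\bar j\times W.
\end{equation*}
The first term on the right is orthogonal to $\nabla\times W$ at every point. By \eqref{id}, the second contributes at most $C\norm{\nabla\bar j}_{L^\infty}\norm{W}_{L^2}^2$. Hence
\begin{equation*}
\frac12\frac{d}{dt}\norm{(w,W)}_{L^2}^2+\int_{\T^d}\cL W\cdot W\,dx\leq CN\norm{(w,W)}_{L^2}^2.
\end{equation*}
The integral is non-negative by \eqref{L}, and Gronwall's inequality gives \eqref{stab}.

\section{Appendix: Proof of Proposition \ref{prop:test}}

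Let $X\triangleq(k^{1/3}x_1,kx_2)$ and $\omega_k(x)\triangleq k^{2/3}(1+\lvert X\rvert)^{-6}$. Since $\lvert X\rvert\geq\lvert x\rvert$, we have
\begin{equation*}
\omega_k(x)\leq(1+\lvert x\rvert)^{-3}\,k^{2/3}(1+\lvert X\rvert)^{-3}.
\end{equation*}
The function $k^{2/3}(1+\lvert X\rvert)^{-3}$ is at most $k^{2/3}$, and its $L^2(\R^2)$-norm is independent of $k$. Summing over the period cells, we obtain for every periodic $f$
\begin{equation}\label{omega}
\int_{\R^2}\lvert f\rvert\,\omega_k\,dx\lesssim\min\{\norm{f}_{L^2},\,k^{2/3}\norm{f}_{L^1}\}.
\end{equation}
As $\lvert\psi_k\rvert\lesssim\omega_k$, this proves \eqref{test1}.

Next, set $H\triangleq\lvert h(0)\rvert+k^{-1/3}\norm{\nabla h}_{L^\infty}$ and $\Psi\triangleq\partial_2^{-1}\psi\in\cS_0$. Then $\lvert h(x)\rvert\leq H(1+\lvert X\rvert)$, and hence $\lvert h\psi_k\rvert+\lvert h\Psi_k\rvert\lesssim H\omega_k$. We split $f=f^>+f^\leq$ into the Fourier modes with $\lvert n\rvert>k$ and those with $\lvert n\rvert\leq k$. Because $\psi_k=k^{-1}\partial_2\Psi_k$,
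\begin{equation*}
\langle f,h\psi_k\rangle=\langle f^>,h\psi_k\rangle-k^{-1}\langle\partial_2f^\leq,h\Psi_k\rangle-k^{-1}\langle f^\leq,(\partial_2h)\Psi_k\rangle.
\end{equation*}
Now \eqref{test2} follows from \eqref{omega} and $\norm{f^>}_{L^2}+k^{-1}\norm{\partial_2f^\leq}_{L^2}\leq2[f]_k$.

\begin{thebibliography}{99}

\bibitem{ADFL11} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu, \emph{Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system}, Kinet. Relat. Models \textbf{4} (2011), 901--918.

\bibitem{B65} S. I. Braginskii, \emph{Transport processes in a plasma}, Reviews of Plasma Physics \textbf{1} (1965), 205--311.

\bibitem{CDL14} D. Chae, P. Degond and J.-G. Liu, \emph{Well-posedness for Hall-magnetohydrodynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 555--565.

\bibitem{CWW15} D. Chae, R. Wan and J. Wu, \emph{Local well-posedness for the Hall-MHD equations with fractional magnetic diffusion}, J. Math. Fluid Mech. \textbf{17} (2015), 627--638.

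\bibitem{CW16} D. Chae and S. Weng, \emph{Singularity formation for the incompressible Hall-MHD equations without resistivity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1009--1022.

\bibitem{DB25} M. Dai and H. Babaei, \emph{Well-posedness of the electron MHD with partial resistivity}, arXiv:2503.18149.

\bibitem{HPY26} R. Hu, Q. Peng and X. Yang, \emph{Current-sheet formation in electron magnetohydrodynamics with split fractional dissipation}, arXiv:2607.18648.

\bibitem{IP74} V. Ya. Ivrii and V. M. Petkov, \emph{Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed}, Russian Math. Surveys \textbf{29} (1974), no. 5, 1--70.

\bibitem{JO22} I.-J. Jeong and S.-J. Oh, \emph{On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions}, Ann. PDE \textbf{8} (2022), Paper No. 15.

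\bibitem{JO24a} I.-J. Jeong and S.-J. Oh, \emph{Wellposedness of the electron MHD without resistivity for large perturbations of the uniform magnetic field}, arXiv:2402.06278.

\bibitem{JO24b} I.-J. Jeong and S.-J. Oh, \emph{On illposedness of the Hall and electron magnetohydrodynamic equations without resistivity on the whole space}, arXiv:2404.13790.

\bibitem{L60} M. J. Lighthill, \emph{Studies on magneto-hydrodynamic waves and other anisotropic wave motions}, Philos. Trans. Roy. Soc. London Ser. A \textbf{252} (1960), 397--430.

\bibitem{P26} Q. Peng, \emph{Local well-posedness for the two-and-a-half-dimensional EMHD system with split fractional dissipation}, arXiv:2605.20845.

\bibitem{RY22} M. M. Rahman and K. Yamazaki, \emph{Remarks on the global regularity issue of the two and a half dimensional Hall-magnetohydrodynamics system}, Z. Angew. Math. Phys. \textbf{73} (2022), Paper No. 217.

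\bibitem{YZ26} X. Yang and H. Zhu, \emph{Half strong ill-posedness of $2\frac12$D electron magnetohydrodynamics with fractional resistivity}, arXiv:2603.20477.

\bibitem{Z26} H. Zhu, \emph{Low regularity norm inflation of axisymmetric Hall magnetohydrodynamics in Sobolev space}, arXiv:2608.06730.

\end{thebibliography}
\end{document}
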